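\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\ol}{\overline}
\newcommand{\iso}{\xrightarrow{\sim}}
\newcommand{\Sch}{\mathbf{Sch}}
\newcommand{\MSm}{\mathbf{MSm}}
\newcommand{\ulMSm}{\mathbf{\underline{M}Sm}}
\newcommand{\Comp}{\mathbf{Comp}}
\newcommand{\Bl}{\mathbf{Bl}}
\newcommand{\MV}{\mathrm{MV}}
\newcommand{\ulMV}{\underline{\mathrm{MV}}}
\newcommand{\ulMVfin}{\underline{\mathrm{MV}}^{\mathrm{fin}}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sR}{\mathcal{R}}

\newtheorem{Th}{Theorem}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
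\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{Rk}{Remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{ex}[lemma]{Example}
\numberwithin{equation}{subsection}

\begin{document}

\title[The cofinality theorem for modulus pairs]{A short proof of the cofinality theorem for modulus pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kahn and Miyazaki proved that $\MV$-squares are cofinal among the compactifications of a normal Nisnevich square of modulus pairs. We reprove this by writing down a cofinal sequence of $\MV$-squares. The proof needs neither normality nor the flattening theorem of Raynaud and Gruson. We also show that a supplementary minimality clause in the original statement holds exactly when the lower right corner of the square is proper.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

In \cite{KMSY1}, Kahn, Miyazaki, Saito and Yamazaki carried the Nisnevich topology over to \emph{modulus pairs}, that is, schemes equipped with an effective Cartier divisor with smooth complement. Their topology is generated by the $\ulMVfin$-squares: elementary Nisnevich squares in which all divisors are pulled back from the lower right corner.

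Such squares rarely consist of proper schemes. For proper modulus pairs, Miyazaki \cite{Mi} introduced a substitute, the $\MV$-squares. The link between the two notions is the cofinality theorem of Kahn and Miyazaki \cite[Th. 1.5.6]{KM}, on which the sheaf theory of \cite{KMSY2} relies. We give a short proof of it in the following form; the terms are explained in Section \ref{s1}.

\begin{Th}\label{th1}
Let $S$ be an $\ulMVfin$-square. Every compactification $T$ of $S$ is dominated by a compactification $T'$ which is an $\MV$-square. One can choose $T'$ so that $T'(11)\to T(11)$ is ambient, and also minimal if $S(11)$ is proper.
\end{Th}

\begin{Rk}\label{rk1}
This differs from the statement in \cite{KM} in two ways. First, $\ol S(11)$ need not be normal. Second, it is asserted there that $T'(11)\to T(11)$ can always be taken minimal. That clause is false as stated: whenever $S(11)$ is not proper, it fails for some $T$ (Proposition \ref{p:min}). So we prove it for exactly those $S$ for which it holds. Only the proper case of the clause is used in \cite[\S 5]{KM}, and only cofinality is quoted in \cite[\S 3.2]{KMSY2}.
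\end{Rk}

Let us compare the two proofs. Both begin by extending $S$ to a Nisnevich square over a proper base. In \cite[\S 2]{KM}, this takes a Nagata compactification, blow-ups separating several closed subsets, the flattening theorem \cite[Th. 5.2.2]{RG}, and a criterion for a flat morphism to be an open immersion. We blow up a single explicit ideal of the base, and \'etaleness comes from a computation with its powers.

Next, in \cite[\S\S 3--4]{KM}, the given $T$ is modified repeatedly: to reduce to a proper corner, to make the square cartesian, and to make the off-diagonals agree. Each stage requires new models and new multiplicities. We do not modify $T$ at all. We construct one square of proper schemes, and put on its vertices the divisors
\[
D+n(C+E_{ij}),\qquad n\ge 1,
\]
where $D$ extends the modulus of $S$ and $C+E_{ij}$ is the boundary. This is an $\MV$-square for \emph{every} $n$, because one local comparison \eqref{eq:key} of the $E_{ij}$ gives both the cartesian property and the condition on off-diagonals. It remains to take $n$ large, and this can be done one vertex at a time.

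Apart from standard facts on blow-ups, normal schemes and \'etale morphisms, the only geometric input is Zariski's main theorem. No result of \cite{KM} is used.

Section \ref{s1} contains the definitions and a more precise form of Theorem \ref{th1}. The two steps of the proof occupy Sections \ref{s2} and \ref{s3}. Section \ref{s4}, which the proof does not need, justifies Remark \ref{rk1}.

\subsection*{Acknowledgements of earlier work}
The plan of extending a square before compactifying it is that of \cite{KM} and its predecessor \cite{KM0}, which trace it to the Zariski case in \cite[\S 4.3]{KSY}. From \cite{KM0,KM} we also take the splitting \eqref{eq:split}, the passage to an \'etale locus, and the insight that the modulus at the vertex $(01)$ must be large compared with the one at $(10)$. Domination by raising multiplicities is the usual argument of \cite[\S 1.8]{KMSY1}. The ring $A[I/\pi^m]$ of Lemma \ref{l:dil} is a dilatation (see \cite{MRR}), and rescaling by a high power of $\pi$ is a familiar device in lemmas of Hensel--Newton type, as in \cite{El}.

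Kelly and Miyazaki \cite{KeMi} extend coverings of the interior to coverings of a modulus pair, over a general base, by means of a theory of points. That result concerns coverings rather than $\MV$-squares. We know of no proof of the cofinality theorem besides those in \cite{KM0,KM}.

\section{Review of distinguished squares; the main theorem}\label{s1}

\subsection{Modulus pairs}
Let $\Sch$ denote the category of separated schemes of finite type over a fixed field $k$. We denote a Cartier divisor and its pull-backs by the same letter when the morphism is clear.

A \emph{modulus pair} $M$ consists of $\ol M\in\Sch$ and an effective Cartier divisor $M^\infty$ whose complement $M^\circ$, the \emph{interior}, is smooth. Then $\ol M$ is reduced and $M^\circ$ is dense in it. We call $M$ \emph{proper} if $\ol M$ is.

A morphism $M\to N$ is a $k$-morphism $M^\circ\to N^\circ$ which is \emph{admissible}: the normalization $\Gamma$ of the closure of its graph in $\ol M\times\ol N$ is proper over $\ol M$, and $M^\infty\ge N^\infty$ on $\Gamma$. It is \emph{ambient} if it extends to $\ol M\to\ol N$, and \emph{minimal} if moreover $M^\infty$ is the pull-back of $N^\infty$. We obtain a category $\ulMSm$, with the full subcategory $\MSm$ of proper pairs. A diagram in $\ulMSm$ commutes as soon as it does on interiors.

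It is convenient to allow other schemes in place of $\Gamma$. A \emph{model} of $M$ is a normal scheme $\Lambda$ containing $M^\circ$ as a dense open subset, with a proper morphism $\Lambda\to\ol M$ extending the inclusion of $M^\circ$.

\begin{lemma}\label{l:model}
Any finite family of morphisms from $M^\circ$ to proper schemes extends to some model of $M$. If $N$ is proper and $g:M^\circ\to N^\circ$ extends to a morphism $\Lambda\to\ol N$ on a model $\Lambda$, then $g$ is admissible if and only if $M^\infty\ge g^*N^\infty$ on $\Lambda$.
\end{lemma}

\begin{proof}
For the first assertion, normalize the closure of the joint graph. For the second, $\Lambda\to\Gamma$ is a proper birational morphism of normal schemes, so it is an isomorphism over the points of codimension one. Hence a Cartier divisor on $\Gamma$ is effective if and only if its pull-back is.
\end{proof}

\subsection{Distinguished squares}
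We display a commutative square $T$ as
\[\xymatrix{
T(00)\ar[r]\ar[d]_{q} & T(01)\ar[d]^{p}\\
T(10)\ar[r] & T(11)
}\]
and call $T(11)$ its \emph{corner}. An \emph{elementary Nisnevich square} in $\Sch$ is given by an \'etale morphism $V\to X$ and a reduced closed subscheme $Z\subset X$ with $V\times_XZ\iso Z$. It is the cartesian square with right edge $V\to X$ and bottom edge $X-Z\to X$.

A square $S$ in $\ulMSm$ is an \emph{$\ulMVfin$-square} if its edges are ambient and minimal and $\ol S$ is an elementary Nisnevich square. An \emph{$\ulMV$-square} is a square isomorphic to an $\ulMVfin$-square \cite[Def. 4.1.1]{KMSY1}.

If $f:M\to N$ in $\MSm$ is \'etale on interiors, then $M\times_NM$ is the disjoint union of the diagonal and a proper pair $\OD(f)$, whose interior is the complement of the diagonal in $M^\circ\times_{N^\circ}M^\circ$ \cite[Th. 3.1.3]{Mi}. Thus a morphism $L\to\OD(f)$ is a pair $g_1,g_2:L\to M$ such that $fg_1=fg_2$ and the image of $L^\circ$ under $(g_1,g_2)$ avoids the diagonal.

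\begin{defn}[{\cite[Def. 4.2.1]{Mi}}]
A square $T$ in $\MSm$ is an \emph{$\MV$-square} if:
\begin{itemize}
\item[(MV1)] it is cartesian in $\MSm$;
\item[(MV2)] it receives a morphism from an $\ulMV$-square with proper corner, which is an isomorphism on the corners and on all four interiors;
\item[(MV3)] the natural morphism $\OD(q)\to\OD(p)$ is an isomorphism.
\end{itemize}
\end{defn}

\subsection{The main theorem}
A \emph{compactification} of a modulus pair $M$ is an ambient minimal morphism $M\to N$ such that $N$ is proper, $\ol M\to\ol N$ is a dense open immersion, and
\begin{equation}\label{eq:DC}
N^\infty=D+C,\qquad |C|=\ol N-\ol M
\end{equation}
for some effective Cartier divisors $D,C$ \cite[Def. 1.8.1]{KMSY1}. A compactification of a square $S$ is a morphism of squares $S\to T$ which is a compactification at each vertex. One compactification \emph{dominates} another if the identity of the interiors is admissible from the first to the second. This defines categories $\Comp(M)$ and $\Comp(S)$. The $\MV$-squares form a full subcategory $\Comp^{\MV}(S)\subset\Comp(S)$.

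\begin{thm}\label{t:main}
Let $S$ be an $\ulMVfin$-square and let $N\in\Comp(S(11))$, with $N^\infty=D+C$ as in \eqref{eq:DC}. There is a sequence $\cdots\to Q_2\to Q_1$ in $\Comp^{\MV}(S)$ with the following properties.
\begin{enumerate}
\item $Q_n(11)$ dominates $N$ by an ambient morphism, and $Q_n(11)^\infty$ is the pull-back of $D+nC$.
\item Every $T\in\Comp(S)$ is dominated by $Q_n$ for all large $n$.
\end{enumerate}
Hence $\Comp^{\MV}(S)$ is cofinal in $\Comp(S)$.
\end{thm}

Theorem \ref{th1} follows by taking $N=T(11)$ and $T'=Q_n$ with $n$ large, since $C=0$ when $S(11)$ is proper.

\section{Extending a Nisnevich square}\label{s2}

\subsection{Statement}
This section is about schemes only.

\begin{prop}\label{p:ext}
Let $C$ be an effective Cartier divisor on $X_0\in\Sch$, and let $(V\to X,Z)$ define an elementary Nisnevich square over $X=X_0-|C|$. Let $\sI$ be the ideal of the closure of $Z$ in $X_0$. Denote by $X'$ the blow-up of $X_0$ along $\sI+\sO(-mC)$, and by $Z'$ the reduced closure of $Z$ in $X'$. If $m$ is large, there is an \'etale morphism $V'\to X'$ in $\Sch$ such that
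\[
V'\times_{X'}X=V,\qquad V'\times_{X'}Z'\iso Z'.
\]
\end{prop}

Here $X$ is a dense open subset of $X'$, since the centre lies in $|C|$. We shall use Zariski's main theorem in the following form: a quasi-finite morphism in $\Sch$ is an open immersion followed by a finite morphism \cite[IV, 8.12.6]{EGA}.

\subsection{An algebraic lemma}

\begin{lemma}\label{l:dil}
Let $A$ be a Noetherian ring, $\pi\in A$ a nonzerodivisor and $I\subset A$ an ideal. Let $R$ be an \'etale $A[1/\pi]$-algebra with $(A/I)[1/\pi]\iso R/IR$, generated by elements $t_1,\dots,t_r\in IR$. Put
\[
A'=A[I/\pi^m]\subset A[1/\pi],\qquad I'=(I/\pi^m)A',
\]
and let $B\subset R$ be the $A'$-subalgebra generated by the $t_i$. If $m$ is large, then $A'/I'\iso B/I'B$, and $B$ is \'etale over $A'$ at every prime containing $I'B$.
\end{lemma}

\begin{proof}
For $m$ large we have:
\begin{itemize}
\item[(a)] $\pi^mt_i\in I\cdot A[t_1,\dots,t_r]$ for all $i$;
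\item[(b)] $\pi^m$ kills the $\pi$-power torsion of the Noetherian ring $\bigoplus_{s\ge0}I^s/I^{s+1}$.
\end{itemize}
We show that $A'/I'^s\to B/I'^sB$ is then bijective for all $s$. This suffices: at a prime containing $I'B$, the finite type map $A'\to B$ then induces an isomorphism of completed local rings, so it is \'etale there \cite[IV, 17.6.3]{EGA}.

By (a), all $t_i$ lie in $I'B$. Hence $B=A'+I'B$, and by iteration $B=A'+I'^sB$. This is surjectivity.

The map $(A/I^s)[1/\pi]\to R/I^sR$ is \'etale and is bijective modulo a nilpotent ideal, so it is bijective. Therefore the composite
\[
A'/I'^s\to B/I'^sB\to R/I^sR
\]
is the localization at $\pi$. For injectivity it is thus enough that $\pi$ be injective on every $I'^s/I'^{s+1}$, $s\ge0$. Since $A'=A+I'$, a class in this module is represented by $x/\pi^{ms}$ with $x\in I^s$. If $\pi$ kills it, then $x\in I^{s+1}A[1/\pi]$, so $\pi^mx\in I^{s+1}$ by (b). Hence
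\[
x/\pi^{ms}=\pi^mx/\pi^{m(s+1)}\in I'^{s+1}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{p:ext}}
We first choose generators as in the lemma, compatibly on the charts of $X_0$. By Zariski's main theorem, $V$ is open in $\Spec\sR$ for a finite $\sO_X$-algebra $\sR$. The section $Z\to V\subset\Spec\sR$ is a closed immersion, and its ideal $\sJ$ satisfies $\sR=\sO_X+\sJ$.

Let $j:X\to X_0$ be the inclusion. Cover $X_0$ by finitely many charts $\Spec A$ on which $C$ has an equation $\pi$. On each chart, write $I,J,R_0$ for the sections of $\sI,j_*\sJ,j_*\sR$. In $\Spec R_0$, the zero set of $J$ is disjoint from the complement of $V$. So there is $e\in J$ such that $1-e$ vanishes on this complement. Put $R=R_0[1/(1-e)]$. Then $\Spec R$ is an open subset of $V$ containing the zero set of $J$. Hence $R$ is \'etale over $A[1/\pi]$, $JR=IR$, and $R/IR=(A/I)[1/\pi]$.

The quasi-coherent sheaf $j_*\sJ$ is the filtered union of its coherent subsheaves \cite[I, 9.4.9]{EGA}. Choose one of them, $\sE$, whose sections on each chart contain $e$ and generate $J$ over $A[1/\pi]$. On each chart, let $t_1,\dots,t_{r-1}$ generate $\sE$ and put $t_r=e/(1-e)$. These elements lie in $IR$ and generate the $A[1/\pi]$-algebra $R$. Take $m$ so large that Lemma \ref{l:dil} applies on all charts.

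Let $j':X\to X'$ be the inclusion, and let $\sB\subset j'_*\sR$ be the $\sO_{X'}$-subalgebra generated by $\sE$. Then $\Spec\sB$ is affine of finite type over $X'$ and restricts to $\Spec\sR$ over $X$. In the notation of the lemma, $\Spec A'$ is the chart of the blow-up $X'$ attached to $\pi^m$, and $\Spec B$ is the open subset of $\Spec\sB$ above it where $1-e$ is invertible. Define $V'\subset\Spec\sB$ as the union of $V$ and the \'etale loci of all the morphisms $\Spec B\to\Spec A'$. It is separated and \'etale over $X'$. Its restriction to $X$ is $V$, because $\Spec B[1/\pi]=\Spec R\subset V$.

On the chart of $X'$ attached to an element $a\in I$, the function $a$ divides $\pi^m$. This chart therefore misses $Z$, and so misses $Z'$. Thus $Z'$ is covered by the schemes $\Spec A'/I'$, and the lemma shows that the \'etale morphism $V'\times_{X'}Z'\to Z'$ is surjective. The complement of the diagonal in its fibre square is \'etale over $Z'$ and empty over the dense subset $Z$, hence empty. So this morphism is a surjective \'etale monomorphism, that is, an isomorphism \cite[IV, 17.9.1]{EGA}.\qed

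\subsection{Partial compactifications}\label{ss:pc}
Let $S,N,D,C$ be as in Theorem \ref{t:main}. Apply Proposition \ref{p:ext} to $X_0=\ol N$ and the square $\ol S$. Let $\ol S'$ be the elementary Nisnevich square defined by $(V'\to X',Z')$. Its corner $X'$ is proper, and removing $|C|$ from it gives back $\ol S$. For $n\ge1$, the pairs
\[
S'_n(ij)=(\ol S'(ij),\,D+nC)
\]
form an $\ulMVfin$-square $S'_n$ with proper corner and the same interiors as $S$.

\begin{remark}
The morphism $S\to S'_1$ is a partial compactification in the sense of \cite[Def. 2.1.1]{KM}, and $S'_1(11)\to N$ is minimal. So we have also reproved \cite[Th. 2.1.4]{KM}, the other main theorem of that paper.
\end{remark}

\section{A cofinal sequence of $\MV$-squares}\label{s3}

We keep the notation of \S\ref{ss:pc}.

\subsection{The construction}
By Zariski's main theorem, the reduced scheme $V'$ is a dense open subset of a reduced scheme $Y$ finite over $X'$. The subscheme $Z_1=V'\times_{X'}Z'$ is open in $Y\times_{X'}Z'$. It is also closed, since it is isomorphic to the proper scheme $Z'$. Hence, as schemes,
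\begin{equation}\label{eq:split}
Y\times_{X'}Z'=Z_1\sqcup Z_2,\qquad Z_2\cap V'=\emptyset.
\end{equation}
Let $F\subset Y$ be defined by the product of the ideals of $Z_2$ and of $(Y-V')_{\mathrm{red}}$. It has support $Y-V'$, so it is disjoint from $Z_1$. The point of this choice is that $F$ contains $Z_2$ \emph{as a subscheme}.

Let $\ol Q$ be the square of proper schemes
\[\xymatrix{
\Bl_{Z_1\sqcup F}(Y)\ar[r]\ar[d] & \Bl_F(Y)\ar[d]\\
\Bl_{Z'}(X')\ar[r] & X'.
}\]
Its edges exist by the universal property of blow-ups. Indeed, a factor of an invertible ideal is invertible, so $Z_1$, $Z_2$ and $F$ all pull back to Cartier divisors on $\ol Q(00)$.

Let $E_{ij}$ be the exceptional divisor of $\ol Q(ij)$, that is, the inverse image of the centre, with $E_{11}=0$. Then
\begin{equation}\label{eq:open}
\ol Q(ij)-|E_{ij}|=\ol S'(ij),\qquad \ol Q(ij)-|C+E_{ij}|=\ol S(ij).
\end{equation}
Each $\ol Q(ij)$ is reduced and contains $S(ij)^\circ$ as a dense open subset, so the pull-backs of $C$ and $D$ to it are indeed Cartier divisors.

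On $\ol Q(00)$ we have $E_{10}=Z_1+Z_2$, $E_{01}=F$, $E_{00}=Z_1+F$ and $Z_2\le F$. Therefore
\begin{equation}\label{eq:key}
\begin{aligned}
E_{10}\le E_{01}=E_{00}&\quad\text{outside } Z_1,\\
E_{01}\le E_{10}=E_{00}&\quad\text{outside } F,
\end{aligned}
\end{equation}
and these two open subsets cover $\ol Q(00)$.

For $n\ge1$, define
\[
Q_n(ij)=\bigl(\ol Q(ij),\,D+n(C+E_{ij})\bigr).
\]
The relations \eqref{eq:key} remain true with $Q_n(ij)^\infty$ in place of $E_{ij}$. In particular the edges of $\ol Q$ are admissible, and $Q_n$ is a square in $\MSm$. Since $D$ restricts to $S(ij)^\infty$ on $\ol S(ij)$, it follows from \eqref{eq:open} that $Q_n\in\Comp(S)$. Clearly $Q_{n+1}$ dominates $Q_n$, and Theorem \ref{t:main} (1) holds.

\subsection{The three conditions}

\begin{prop}\label{p:MV}
For every $n\ge1$, the square $Q=Q_n$ is an $\MV$-square.
\end{prop}

\begin{proof}
(MV1) Let $L\to Q(10)$ and $L\to Q(01)$ be morphisms which agree in $Q(11)$. The square of interiors is cartesian, so they come from a unique $g:L^\circ\to Q(00)^\circ$. Extend it to $g:\Lambda\to\ol Q(00)$ on a model of $L$. By Lemma \ref{l:model}, both $g^*Q(10)^\infty$ and $g^*Q(01)^\infty$ are at most $L^\infty$. By \eqref{eq:key}, $g^*Q(00)^\infty$ is locally equal to one of them. So $g$ is admissible.

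(MV2) The inclusions \eqref{eq:open} give the required morphism $S'_n\to Q$.

(MV3) Let $P=\OD(p)$, with its projections $g_1,g_2:P\to Q(01)$. As $V\to X$ is an isomorphism over $Z$, no point of $P^\circ$ lies over $Z$. So both $g_i$ map $P^\circ$ into $Q(00)^\circ$. Extend them to morphisms $g_i:\Lambda\to\ol Q(00)$ on a model of $P$. They have the same composite $h:\Lambda\to\ol Q(10)$, since this is so on $P^\circ$. We claim that
\begin{equation}\label{eq:disj}
g_1^{-1}(Z_1)\cap g_2^{-1}(Z_1)=\emptyset.
\end{equation}
Consider the induced morphism $\Lambda\to Y\times_{X'}Y$. The diagonal of $V'$ is open in the target, because $V'$ is \'etale over $X'$. Its inverse image misses the dense subset $P^\circ$, so it is empty. But this diagonal contains $Z_1\times_{X'}Z_1$, because $Z_1\to X'$ is a closed immersion. This proves \eqref{eq:disj}.

Thus, near any point of $\Lambda$, one of the $g_i$ avoids $Z_1$. There the first line of \eqref{eq:key} and the admissibility of $g_i:P\to Q(01)$ give
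\[
h^*Q(10)^\infty\le g_i^*Q(01)^\infty\le P^\infty.
\]
So $h$ defines a morphism $P\to Q(10)$. By (MV1), both $g_i$ then define morphisms $P\to Q(00)$. They agree in $Q(10)$ and avoid the diagonal on $P^\circ$, so they give a morphism $\OD(p)\to\OD(q)$. It is inverse to the natural one, as one sees on interiors.
\end{proof}

\subsection{End of proof of Theorem \ref{t:main}}
Only (2) remains. Let $T\in\Comp(S)$ and fix a vertex $(ij)$. The pairs $Q_n(ij)$ have the same models for all $n$. Choose one, $\Lambda$, on which the identity of $S(ij)^\circ$ extends to $g:\Lambda\to\ol T(ij)$.

Above $\ol S(ij)$, the morphism $g$ is the projection to $\ol S(ij)$ followed by the inclusion into $\ol T(ij)$. Since $S(ij)\to T(ij)$ is minimal, the divisor $g^*T(ij)^\infty-D$ vanishes there. By \eqref{eq:open}, it is supported in $|C+E_{ij}|$. Comparing finitely many multiplicities on the normal scheme $\Lambda$, we get
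\[
g^*T(ij)^\infty\le D+n(C+E_{ij})=Q_n(ij)^\infty
\]
for all large $n$. By Lemma \ref{l:model}, $Q_n$ dominates $T$ as soon as $n$ is large enough for all four vertices.\qed

\section{Minimality at the corner}\label{s4}

\subsection{The obstruction}
Let $Q_n^\flat\in\Comp(S)$ be the square obtained from $Q_n$ by replacing its corner with $Q_1(11)$.

\begin{prop}\label{p:min}
For an $\ulMVfin$-square $S$, the following are equivalent.
\begin{enumerate}
\item Every $T\in\Comp(S)$ is dominated by some $T'\in\Comp^{\MV}(S)$ with $T'(11)\to T(11)$ ambient and minimal.
\item $S(11)$ is proper.
\end{enumerate}
\end{prop}

\begin{proof}
Theorem \ref{th1} gives (2) $\Rightarrow$ (1). Assume (1). Choose $N\in\Comp(S(11))$, which is possible by \cite[Lem. 1.8.2]{KMSY1}, and apply (1) to $T=Q_2^\flat$.

By Lemma \ref{l:model}, $T'(11)\to T(11)$ is an isomorphism. So (MV2) for $T'$ yields an $\ulMVfin$-square $S''$ and a morphism $S''\to T$ which is an isomorphism on corners and on interiors. The scheme $\ol S''(11)$ is proper, being the image of the closed graph of the inverse $T(11)\to S''(11)$. Hence $S''(11)$ and $T(11)$ have a common model $\Lambda$, and $S''(11)^\infty=D+C$ on $\Lambda$.

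For $(ij)=(10),(01)$, the \'etale $\Lambda$-scheme $\Lambda_{ij}=\Lambda\times_{\ol S''(11)}\ol S''(ij)$ is a model of $S''(ij)$, on which $S''(ij)^\infty=D+C$. The admissibility of
\[
S''(ij)\to T(ij)=Q_2(ij)\to Q_2(11)
\]
gives $D+C\ge D+2C$ on $\Lambda_{ij}$. These two schemes cover $\Lambda$, which surjects onto $\ol N$. Therefore $C=0$, and $\ol S(11)=\ol N$ is proper.
\end{proof}

\begin{ex}
Let $S$ be the constant square with value $(\mathbf A^1,\emptyset)$. Let $T$ have corner $(\mathbf P^1,\infty)$ and the value $(\mathbf P^1,2\infty)$ at the other three vertices. The same argument shows that no $T'$ as in (1) exists. Concretely, some member of a Nisnevich cover of $\mathbf P^1$ has a point above $\infty$. The modulus has multiplicity one there, so this member cannot map to $(\mathbf P^1,2\infty)$ over $(\mathbf P^1,\infty)$.
\end{ex}

The proof in \cite{KM} also raises the modulus at the corner, in the course of proving Proposition 4.2.1 there.

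\subsection{What survives with a fixed corner}
Condition (MV2) is the only obstruction. Given any $T\in\Comp(S)$, take $N=T(11)$ and $n$ large. Then $Q_n^\flat$ dominates $T$, and $Q_n^\flat(11)\to T(11)$ is ambient and minimal. Moreover $Q_n^\flat$ inherits (MV1) and (MV3) from $Q_n$, because $Q_n(11)\to Q_1(11)$ is a monomorphism.

Taken literally, \cite[Def. 1.2.3]{KM} makes every square with ambient edges an $\ulMV$-square. This is evidently a slip for the definition in \cite[Def. 4.1.1]{KMSY1}, which we have followed. Under the literal reading, however, $Q_n^\flat$ satisfies (MV2) trivially, and $T'=Q_n^\flat$ gives \cite[Th. 1.5.6]{KM} exactly as worded.

\end{document}
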